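# Entangled black hole–white hole ground states of two q-deformed horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a root of unity, the q-deformed Wheeler–DeWitt equation of a Schwarzschild black hole has a doubly degenerate spectrum, which has been read as a sign of black hole/white hole entanglement. We prove that two such holes are entangled in their ground state. This holds for every Hilbert space dimension $\mathfrak N\ge2$, for a large class of direct or field-mediated interactions, and at every coupling strength. For a direct interaction that conserves the total level number, the two masses agree exactly, and for even $\mathfrak N$ the state contains an exact black hole/white hole Bell pair. For the simplest exchange interaction, the entanglement entropy rises monotonically from $\ln2$ to $\ln\mathfrak N$. At large $\mathfrak N$ we obtain the entanglement spectrum at all masses, and the tunnelling splitting with its prefactor. In the undeformed theory the same interaction has a product ground state.

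## 1. Introduction

Black holes (BH) are now observed through gravitational waves [1] and by direct imaging [2]. White holes (WH), their time reverses, have not been seen. They may appear at the end of evaporation, and superpositions of Planck-size BH and WH states have been proposed as stable remnants [3].

A simple setting for these questions starts from Bekenstein's equally spaced area spectrum [4], which is reproduced by quantizing the reduced phase space of the Schwarzschild geometry [5–7]. Jalalzadeh [8] replaced the resulting oscillator by a q-oscillator at a root of unity. The mass spectrum then becomes bounded and splits into two branches with equal masses. He identified the branches with BH and WH states and interpreted their degeneracy as entanglement. The model was later applied to cosmology [9], and an arcsine formula for its thermodynamic entropy was obtained in [10].

The entanglement itself has remained an interpretation. The state $c_1|BH\rangle+c_2|WH\rangle$ written in [8] is a superposition in one system, and Ref. [10] stresses that its "pair" consists of two branches of one spectrum. To our knowledge, no entangled two-body state of the model has been derived, and no entanglement measure has been computed.

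Here we couple two deformed holes and show that the dynamics selects an entangled BH/WH state. We identify an antiunitary symmetry that exchanges the branches and has no undeformed counterpart. It allows us to use spin reflection positivity, due to Lieb [11] and extended to bosonic modes by Freericks and Lieb [12]; see also [13]. Coupling two copies of a system to obtain a thermofield-double-like ground state is also an established idea [14–16]. Our contribution is the selection of BH/WH pairs by the deformation, and the quantitative results on their entanglement and tunnelling.

Section 2 recalls the undeformed theory for one and two holes. Section 3 contains the deformed model, our four results and their proofs. Section 4 discusses their scope. We set $\hbar=c=k_B=1$.

## 2. Quantum mechanics of one and two Schwarzschild black holes

Solving the constraints of spherically symmetric vacuum gravity leaves the mass $M$ and its momentum $P_M$, with action $\int(P_M\dot M-M)\,dt$ [5,6]. If $P_M$ is taken to be periodic, with period the inverse Hawking temperature, a canonical transformation gives variables $(x,p)$ in which [7,8]

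$$
A=4\pi L_P^2\,\mathcal A,\qquad M=\frac{M_P}{2}\sqrt{\mathcal A},\qquad \mathcal A=x^2+p^2 . \tag{1}
$$

After quantization,

$$
x=\frac{a_++a_-}{\sqrt2},\qquad p=\frac{i(a_+-a_-)}{\sqrt2},\qquad \mathcal A=a_+a_-+a_-a_+ . \tag{2}
$$

The Wheeler–DeWitt equation is the eigenvalue equation of $\mathcal A$. Its eigenvalues are $2n+1$, where $n$ is the eigenvalue of the number operator $N$.

Now take two holes, $L$ and $R$. The simplest interaction transfers one quantum between them. Adding it to the mean area gives

$$
W=\tfrac12(\mathcal A_L+\mathcal A_R)-\lambda\,(a_{+L}a_{-R}+a_{-L}a_{+R}). \tag{3}
$$

The bracket multiplying $\lambda$ equals $x_Lx_R+p_Lp_R$, so

$$
W=\frac{1-\lambda}{2}(\mathcal A_L+\mathcal A_R)+\frac\lambda2\left[(x_L-x_R)^2+(p_L-p_R)^2\right]. \tag{4}
$$

For $0<\lambda<1$, the undeformed $W$ has eigenvalues

$$
1+(1-\lambda)k_1+(1+\lambda)k_2,\qquad k_1,k_2=0,1,\dots \tag{5}
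$$

Its ground state is the product $|0,0\rangle$, which carries no entanglement.

We shall also need the operator $W'$ obtained from (3) by interchanging $a_{+R}$ and $a_{-R}$. Put

$$
\kappa=\sqrt{1-\lambda^2},\qquad r=\frac{\lambda}{1+\kappa},
$$

so that $\lambda/r=1+\kappa$ and $\lambda r=1-\kappa$. A Bogoliubov transformation shows that $W'$ has eigenvalues

$$
\kappa(1+k_1+k_2). \tag{6}
$$

Its ground state is the squeezed state $\sqrt{1-r^2}\sum_n r^n|n,n\rangle$, whose entanglement entropy is

$$
S_r=(\nu+1)\ln(\nu+1)-\nu\ln\nu,\qquad \nu=\frac{1-\kappa}{2\kappa}. \tag{7}
$$

## 3. Quantum deformation and the entanglement of black hole–white hole pairs

Following [8], let $q=e^{2\pi i/\mathfrak N}$ with an integer $\mathfrak N\geq2$. Write

$$
\epsilon=\frac{\pi}{\mathfrak N},\qquad s_n=\frac{\sin n\epsilon}{\sin\epsilon},\qquad \theta_n=\left(n+\tfrac12\right)\epsilon .
$$

The deformed ladder operators act on the basis $|0\rangle,\dots,|\mathfrak N-1\rangle$ by

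$$
a_+|n\rangle=\sqrt{s_{n+1}}\,|n+1\rangle,\qquad a_-|n\rangle=\sqrt{s_n}\,|n-1\rangle . \tag{8}
$$

Equations (1)–(4) keep their form, and the eigenvalues of $\mathcal A$ become

$$
d_n=s_n+s_{n+1}=\frac{\sin\theta_n}{\sin(\epsilon/2)}=d_{\mathfrak N-1-n}. \tag{9}
$$

This agrees with [9,10]; the denominator is misprinted in [8].

We adopt the terminology of [8]: levels with $n<(\mathfrak N-1)/2$ are BH states, and levels with $n>(\mathfrak N-1)/2$ are WH states. The branch observable $Z$ equals $+1$ on the former and $-1$ on the latter. It vanishes on the middle level that exists for odd $\mathfrak N$.

Define the antiunitary involution

$$
\Theta\sum_n\psi_n|n\rangle=\sum_n\bar\psi_n|\mathfrak N-1-n\rangle .
$$

Since $s_n=s_{\mathfrak N-n}$, we have $\Theta a_\pm\Theta=a_\mp$. Therefore

$$
\Theta x\Theta=x,\quad \Theta p\Theta=p,\quad \Theta M\Theta=M,\quad \Theta Z\Theta=-Z,\quad \Theta N\Theta=\mathfrak N-1-N. \tag{10}
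$$

Thus $\Theta$ is a time reversal that exchanges BH and WH. In the undeformed theory no antiunitary operator fixes both $x$ and $p$, because $[x,p]=i$.

Consider two holes and finitely many field modes $Q_k$, with Hamiltonian

$$
H=F_L+F_R-\sum_\alpha O_{\alpha L}O_{\alpha R}
+\sum_k\left[-\frac12\frac{\partial^2}{\partial Q_k^2}+\frac12\omega_k^2Q_k^2+Q_k(V_{kL}+V_{kR})\right]. \tag{11}
$$

Here $\omega_k>0$, and either sum may be empty. We make two assumptions about the one-hole operators $F,O_\alpha,V_k$:

- **(a)** They are Hermitian and commute with $\Theta$.
- **(b)** They have no common nonzero proper invariant subspace.

Assumption (a) allows every Hermitian polynomial in $x,p$ with real coefficients, and every real function of $M$. Assumption (b) holds whenever nonzero multiples of $x$ and $p$ occur among these operators. Indeed, a nonzero subspace invariant under $a_\pm$ contains $|0\rangle$, and hence every $|n\rangle$.

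The class (11) includes the following cases:

- The operator $W$, for every $\lambda>0$.
- The total mass $M_L+M_R$ with the same exchange term, with or without a Newtonian attraction $-GM_LM_R/D$ at fixed separation $D$.
- Two holes with no direct interaction, which make transitions $n\to n\pm1$ by coupling to common field modes through $V_1\propto x$ and $V_2\propto p$.

Finally, introduce the maximally entangled state

$$
|\Omega\rangle=\frac1{\sqrt{\mathfrak N}}\sum_n|n,\mathfrak N-1-n\rangle .
$$

### 1) The ground state is entangled

*Under (a) and (b), $H$ has a unique ground state. The reduced state $\rho$ of the two holes satisfies*

$$
\langle\Omega|\rho|\Omega\rangle>\frac1{\mathfrak N},\qquad \operatorname{tr}(\rho\,Z_LZ_R)<0 . \tag{12}
$$

*Hence $\rho$ is entangled and distillable, and opposite branches are more probable than equal branches.*

*Proof.* We adapt the method of [11,12]. To each $\mathfrak N\times\mathfrak N$ matrix $X$ associate the vector $|X\rangle\!\rangle=\sum_nX|n\rangle\otimes\Theta|n\rangle$. This map is an isometry for the Hilbert–Schmidt norm. For Hermitian $B$,

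$$
B_L|X\rangle\!\rangle=|BX\rangle\!\rangle,\qquad B_R|X\rangle\!\rangle=|X\,\Theta B\Theta\rangle\!\rangle . \tag{13}
$$

A state of the full system is a matrix function $X(Q)$. With $F_Q=F+\sum_kQ_kV_k$ and $U=\frac12\sum_k\omega_k^2Q_k^2$, assumption (a) gives

$$
HX=-\tfrac12\nabla^2X+UX+F_QX+XF_Q-\sum_\alpha O_\alpha XO_\alpha . \tag{14}
$$

The quadratic potential dominates the linear terms, so $H$ is bounded below and has discrete spectrum. Since (14) commutes with $X\mapsto X^\dagger$, the ground space is spanned by Hermitian functions. If there are no modes, omit $Q$ throughout.

Let $X=X_+-X_-$ be a Hermitian ground state, split into its positive and negative parts. Its energy is

$$
\int dQ\;\operatorname{tr}\Big[\tfrac12\sum_k(\partial_kX)^2+UX^2+2F_QX^2-\sum_\alpha XO_\alpha XO_\alpha\Big].
$$

Replace $X$ by $|X|=X_++X_-$. The norm and the two middle terms do not change. The last term decreases by $4\sum_\alpha\operatorname{tr}(X_+O_\alpha X_-O_\alpha)\ge0$. The gradient term cannot increase, as follows by applying

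$$
\operatorname{tr}(X-Y)^2-\operatorname{tr}(|X|-|Y|)^2=4\operatorname{tr}(X_+Y_-+X_-Y_+)\ge0
$$

to difference quotients. Thus $|X|$ is a ground state, and each of $X_\pm$ is a ground state or zero.

Next let $P(Q)\geq0$ be a nonzero ground state, with energy $E$. Solutions of a linear elliptic system with analytic coefficients are real analytic [17], so $P$ is analytic. Choose a ball on which $P$ has its maximal rank, and a smooth section $v(Q)$ of $\ker P(Q)$ there. Differentiating $Pv=0$ twice gives $\langle v,(\partial_k^2P)v\rangle=2\langle\partial_kv,P\partial_kv\rangle$. The equation $\langle v,(HP-EP)v\rangle=0$ then becomes

$$
\sum_k\langle\partial_kv,P\partial_kv\rangle+\sum_\alpha\langle O_\alpha v,PO_\alpha v\rangle=0 .
$$

So $\partial_kv$ and $O_\alpha v$ lie in $\ker P$. The kernel is therefore a fixed subspace $\mathcal K$ on the ball, invariant under every $O_\alpha$.

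Applying $HP=EP$ to a constant $v\in\mathcal K$ leaves $PF_Qv=0$ throughout the ball. Hence $F$ and every $V_k$ also preserve $\mathcal K$. By (b), $\mathcal K=0$. Since $\det P$ is analytic, $P$ is positive definite almost everywhere.

Because $X_+X_-=0$, it follows that each Hermitian ground state is, up to sign, positive definite almost everywhere. Two such states cannot be orthogonal, which proves uniqueness.

For the normalized ground state $X>0$, Eqs. (10) and (13) give

$$
\langle\Omega|\rho|\Omega\rangle=\frac1{\mathfrak N}\int(\operatorname{tr}X)^2dQ>\frac1{\mathfrak N}\int\operatorname{tr}X^2\,dQ=\frac1{\mathfrak N},
$$

$$
\operatorname{tr}(\rho Z_LZ_R)=-\int\operatorname{tr}\big(X^{1/2}ZX^{1/2}\big)^2dQ<0 .
$$

A normalized product vector has squared overlap at most $1/\mathfrak N$ with $\Omega$, so $\rho$ is entangled. Any state whose overlap with a maximally entangled state exceeds $1/\mathfrak N$ is distillable [18]. ∎

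### 2) Equal masses and an exact Bell pair

*Suppose in addition that there are no field modes and that $H$ conserves $N_L+N_R$. Then the ground state is*

$$
|\Psi\rangle=\sum_{n=0}^{\mathfrak N-1}c_n|n,\mathfrak N-1-n\rangle,\qquad c_n=c_{\mathfrak N-1-n}>0 . \tag{15}
$$

*It has full Schmidt rank and obeys $(M_L-M_R)\Psi=0$ and $(Z_L+Z_R)\Psi=0$.*

*Proof.* By (13), $N_L+N_R-(\mathfrak N-1)$ acts as $X\mapsto[N,X]$. Uniqueness of the ground state gives $[N,X]=kX$ for some $k$. Taking the trace and using $X>0$, we find $k=0$. Thus $X$ is diagonal, with positive entries $c_n$. Symmetry of $H$ under $L\leftrightarrow R$ gives $c_n=c_{\mathfrak N-1-n}$. The remaining claims follow from (9) and the definition of $Z$. ∎

For even $\mathfrak N$, write $|m\rangle\otimes|BH\rangle$ for level $m$ and $|m\rangle\otimes|WH\rangle$ for level $\mathfrak N-1-m$, where $0\le m<\mathfrak N/2$. Then (15) factorizes:

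$$
|\Psi\rangle=\Big(\sqrt2\sum_{m<\mathfrak N/2}c_m|m,m\rangle\Big)\otimes\frac{|BH,WH\rangle+|WH,BH\rangle}{\sqrt2}. \tag{16}
$$

The branch labels form an exact Bell pair, however weak the coupling. For $\mathfrak N=2$, the value assigned to the Planck epoch in [8], this Bell pair is the entire state.

The equality of the two masses is the relation that Birkhoff's theorem imposes on the two ends of an Einstein–Rosen bridge. Here it follows from minimizing the energy.

### 3) The amount of entanglement

We now specialize to $H=W$. Let $S(\lambda)=-\sum_nc_n^2\ln c_n^2$ be the entanglement entropy of its normalized ground state.

*For every $\mathfrak N\ge3$, $S(\lambda)$ is strictly increasing on $0<\lambda\le1$, with*

$$
\lim_{\lambda\to0^+}S(\lambda)=\ln2,\qquad S(1)=\ln\mathfrak N . \tag{17}
$$

*At $\lambda=1$ the ground state is $\Omega$, the unique solution of $(x_L-x_R)\Psi=(p_L-p_R)\Psi=0$.*

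*Proof.* On the span of the vectors $|n,\mathfrak N-1-n\rangle$, the operator $W$ acts as

$$
(hc)_n=d_nc_n-\lambda(s_nc_{n-1}+s_{n+1}c_{n+1}), \tag{18}
$$

with $s_0=s_{\mathfrak N}=0$. At $\lambda=1$ the constant vector has eigenvalue zero. Equation (4) and result 1 then give the claim about $\Omega$, and hence $S(1)=\ln\mathfrak N$. As $\lambda\to0$, the symmetric vector $c$ concentrates on the two minima of $d_n$, at $n=0$ and $n=\mathfrak N-1$. This gives the limit $\ln2$.

For monotonicity, take $\lambda<\lambda'\le1$, with ground states $c,c'$ and eigenvalues $E,E'$. Define

$$
J_n=s_n(c_nc'_{n-1}-c_{n-1}c'_n),\qquad
\sigma_n=\Big(\frac1\lambda-\frac1{\lambda'}\Big)d_n-\frac E\lambda+\frac{E'}{\lambda'} .
$$

The eigenvalue equations give $J_{n+1}-J_n=\sigma_nc_nc'_n$, with $J_0=J_{\mathfrak N}=0$. For $1\le n\le(\mathfrak N-1)/2$, mirror symmetry therefore implies

$$
2J_n+\sum_{k=n}^{\mathfrak N-1-n}\sigma_kc_kc'_k=0 . \tag{19}
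$$

The sequence $\sigma_k$ increases strictly toward the middle of the spectrum. If $J_n\ge0$, then $\sigma_{n-1}\geq0$, so the sum in (19) is positive, a contradiction. Hence $J_n<0$, and $c_n/c'_n$ decreases strictly with the mass.

Taking $\lambda'=1$ shows that $c_n$ itself decreases with the mass. The distributions $c_n^2$ and $c_n'^2$ are thus ordered in the same way, and their difference changes sign once, from positive to negative. So $c_n^2$ strictly majorizes $c_n'^2$, and $S(\lambda)<S(\lambda')$. ∎

The state $\Omega$ is an Einstein–Podolsky–Rosen state, of the type used as an infinite-temperature thermofield double in [15,16]. Its two defining equations are incompatible in the undeformed theory, where $[x_L-x_R,p_L-p_R]=2i$.

### 4) Large $\mathfrak N$: entanglement spectrum and tunnelling

*Fix $0<\lambda<1$ and let $\mathfrak N\to\infty$. The error constants below depend only on $\lambda$.*

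*(i) The two lowest eigenvalues of $W$ are $E_\pm=\kappa+O(\mathfrak N^{-2})$. All others are at least $\min(1,2\kappa)-o(1)$.*

*(ii) The corresponding eigenvectors $\Psi_\pm$ have the form $\sum_n c_n^\pm|n,\mathfrak N-1-n\rangle$, with $c^\pm_{\mathfrak N-1-n}=\pm c^\pm_n$. Up to normalization, and uniformly for $n<\lfloor\mathfrak N/2\rfloor$,*

$$
c_n^\pm=\frac{r^n}{\cos(\theta_n/2)}\left[1\pm r^{\mathfrak N-1-2n}+O(\mathfrak N^{-1})\right]. \tag{20}
$$

*(iii) The splitting is*

$$
E_--E_+=\frac{16(1-\lambda^2)}{\pi\lambda}\,\mathfrak N\,r^{\mathfrak N}\left[1+O(\mathfrak N^{-1})\right]. \tag{21}
$$

*(iv) For normalized $\Psi_\pm$, every unit vector $a\Psi_++b\Psi_-$ has entanglement entropy*

$$
S_r-w\ln w-(1-w)\ln(1-w)+O\!\left(\frac{\ln\mathfrak N}{\mathfrak N}\right),\qquad w=\tfrac12|a+b|^2 . \tag{22}
$$

*In particular, $S(\lambda)\to S_r+\ln2$.*

*Proof.* Put $K=\lfloor\mathfrak N/2\rfloor$ and $\tau=\mathfrak N+1-2K\in\{1,2\}$.

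*An approximate solution.* Let $f(y)=1/\cos(y/2)$ and $u_n=r^nf(\theta_n)$. For $n<K$, define $R_n$ by $(hu)_n=(\kappa+R_n)u_n$. Introduce the even function

$$
\Gamma(y)=\frac{\sin y}{\sin\epsilon}\left[f(y+\tfrac\epsilon2)-f(y-\tfrac\epsilon2)\right].
$$

Substitution in (18) gives, with $\theta=\theta_n$,

$$
R_nf(\theta)=(1+\kappa)\Gamma(\theta-\tfrac\epsilon2)-(1-\kappa)\Gamma(\theta+\tfrac\epsilon2)+\kappa\Big(\frac{\cos\theta}{\cos(\epsilon/2)}-1\Big)f(\theta).
$$

On $|y|\le\pi/2$ we have $\Gamma(y)=f'(y)\sin y+O(\epsilon^2)$, and $\Gamma''$ is uniformly bounded. Since $2f'\sin\theta=(1-\cos\theta)f$, the terms proportional to $\kappa$ cancel up to $O(\epsilon^2)$. The remaining difference is $O(\epsilon\theta)$, because $\Gamma'(0)=0$. Therefore

$$
R_n=O\big(\epsilon^2(n+1)\big). \tag{23}
$$

*Exact solutions.* Fix a constant $B$, to be chosen below, and let $|\delta|\le B\epsilon^2$. Set

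$$
c_{K-1}=(1\pm r^\tau)u_{K-1},\qquad c_K=\beta c_{K-1}.
$$

For even $\mathfrak N$ take $\beta=\pm1$. For odd $\mathfrak N$ take $\beta=2\lambda s_K/(2s_K-\kappa-\delta)$ with the upper sign, and $\beta=0$ with the lower sign. In all cases

$$
c_K=u_{K-1}\big(r\pm r^{\tau-1}+O(\epsilon)\big). \tag{24}
$$

Solve rows $K-1,\dots,1$ of $(h-\kappa-\delta)c=0$ downward, and extend by $c_{\mathfrak N-1-n}=\pm c_n$. All rows now hold except possibly row $0$ and its mirror image.

Write $c_n=u_ng_n$ and $\Phi_n=\lambda s_nu_{n-1}u_n(g_n-g_{n-1})$. The solved rows give

$$
\Phi_n=\Phi_K-\sum_{k=n}^{K-1}(R_k-\delta)u_k^2g_k,\qquad 1\le n\le K-1, \tag{25}
$$

while (24) gives

$$
\Phi_K=\lambda s_Ku_{K-1}^2\left[\pm r^{\tau-1}(1-r^2)+O(\epsilon)\right].
$$

Row $0$ holds exactly when

$$
\sum_{k=0}^{K-1}(R_k-\delta)u_k^2g_k=\Phi_K . \tag{26}
$$

Let $n=K-j$. The bounds $s_n\ge2n/\pi$, $|s_{k+1}-s_k|\le1$ and $K/n\le j+1$ imply

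$$
\frac{s_Ku_{K-1}^2}{s_nu_{n-1}u_n}=r^{2j-1}\big[1+O(\epsilon j^2)\big].
$$

Also, $u_k^2/(u_{n-1}u_n)=O(r^{2(k-n)})$ for $n\le k<K$. Divide (25) by $\lambda s_nu_{n-1}u_n$ and use (23). With $\|g\|=\max_{k<K}|g_k|$, we obtain

$$
g_n-g_{n-1}=\pm(1-r^2)r^{\mathfrak N-1-2n}+O(\epsilon j^2r^{2j})+O\big((1+B)\epsilon^2\|g\|\big).
$$

Summing downward from $g_{K-1}=1\pm r^\tau$ yields

$$
g_n=1\pm r^{\mathfrak N-1-2n}+O\big(\epsilon+(1+B)\epsilon\|g\|\big). \tag{27}
$$

For fixed $B$ and large $\mathfrak N$, it follows that $(1-r)/2\le g_n\le3$ for all $n<K$. Consequently,

$$
\sum_{k<K}u_k^2g_k\ge\frac{1-r}2,\qquad \Big|\sum_{k<K}R_ku_k^2g_k\Big|+|\Phi_K|\le C_0\epsilon^2,
$$

with $C_0$ independent of $B$. Choose $B>2C_0/(1-r)$. The difference of the two sides of (26) is continuous in $\delta$ and has opposite signs at $\delta=\pm B\epsilon^2$, so it has a zero. This gives exact eigenvectors $c^\pm$ that satisfy (20), with $E_\pm=\kappa+O(\epsilon^2)$. The vector $c^+$ is positive, so it is the ground state.

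*The rest of the spectrum.* Label each level by its branch and by $m=\min(n,\mathfrak N-1-n)$, assigning a middle level to either branch. This embeds the two-hole space in four copies of the undeformed two-oscillator space. Equations (4) and (9) give

$$
W\ge\frac2\pi(1-\lambda)(m_L+m_R+1). \tag{28}
$$

Suppose that, along a sequence $\mathfrak N\to\infty$, there are three orthonormal eigenvectors with eigenvalues at most some $E_*<\min(1,2\kappa)$. By (28), their mean values of $m_L+m_R$ are bounded. A subsequence therefore converges in norm to three orthonormal vectors with finite mean occupation, and we may assume that the eigenvalues converge too.

Now $s_m\to m$ for fixed $m$, and on the WH branch $a_+$ lowers $m$. The limit vectors thus solve the eigenvalue equation of the undeformed $W$ on the two equal-branch copies, and that of $W'$ on the two opposite-branch copies. Finite mean occupation places them in the form domain of these operators, so they are eigenvectors. But (5) and (6) supply only two eigenvalues below $\min(1,2\kappa)$, namely $\kappa$ twice. This contradiction completes (i) and (ii).

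*The splitting.* Summing the two eigenvalue equations over half the spectrum gives a discrete form of Herring's formula [19]:

$$
(E_--E_+)\sum_{n<K}c_n^+c_n^-=\lambda s_K\left(c_K^+c_{K-1}^--c_K^-c_{K-1}^+\right).
$$

By (20), the sum on the left is $(1-r^2)^{-1}+O(\epsilon)$. By (24), the right side is

$$
2\lambda s_Ku_{K-1}^2r^{\tau-1}(1-r^2)\,[1+O(\epsilon)] .
$$

Inserting $s_K=\epsilon^{-1}[1+O(\epsilon)]$, $u_{K-1}^2=2r^{2K-2}[1+O(\epsilon)]$ and $(1-r^2)/r=2\kappa/\lambda$ proves (21).

*The entropy.* By (20), the Schmidt probabilities of $a\Psi_++b\Psi_-$ lie within $O(\epsilon)$, in $\ell^1$ distance, of a normalized distribution proportional to $wr^{2m}$ on the BH branch and $(1-w)r^{2m}$ on the WH branch. Fannes' inequality [20] bounds the entropy difference by $T\ln(\mathfrak N/T)$ at $\ell^1$ distance $T\le1/e$. This proves (22). ∎

As a check on (21), perturbation theory at fixed $\mathfrak N$ gives the leading term in $\lambda$:

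$$
\frac{2\prod_{k=1}^{\mathfrak N-1}\lambda s_k}{\prod_{k=1}^{\mathfrak N-2}(d_k-d_0)}
=\frac{4\lambda^{\mathfrak N-1}\cos^2(\epsilon/2)}{\sin\epsilon\,[2\cos(\epsilon/2)]^{\mathfrak N-2}} .
$$

At large $\mathfrak N$ this becomes $16\mathfrak N(\lambda/2)^{\mathfrak N}/(\pi\lambda)$, in agreement with (21) for $r\simeq\lambda/2$.

Result 4 has three physical consequences.

First, the entanglement has two parts with different stability. The Bell coherence contributes $\ln2$. It is protected only by the exponentially small splitting (21), so it is fragile for cosmologically large $\mathfrak N$. The contribution $S_r$ is shared by the whole doublet, which is separated from all other states by a gap of order one. By (22), every mixed state supported on the doublet has entanglement of formation at least $S_r-o(1)$.

Second, the pair oscillates between BH/WH and WH/BH. If the reduced Hamiltonian is taken to be $\frac12M_P\sqrt W$, in analogy with (1), the exchange time is

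$$
t=\frac{\pi^2\lambda\,r^{-\mathfrak N}}{4\kappa^{3/2}\,\mathfrak N\,M_P}\left[1+O(\mathfrak N^{-1})\right]. \tag{29}
$$

Third, (20) determines the entanglement spectrum up to the maximal mass. With $S_{\rm BH}=4\pi M^2/M_P^2$, define on the BH branch

$$
\mathcal S=2\pi\left(n+\tfrac12\right)=2\mathfrak N\arcsin\!\Big(\frac{S_{\rm BH}}{\pi}\sin\frac{\pi}{2\mathfrak N}\Big).
$$

For large $\mathfrak N$ this is the arcsine term of the entropy in [10]. The normalized ground state obeys, for $n<K$,

$$
-\ln c_n^2=\frac{\ln(1/r)}{\pi}\,\mathcal S+2\ln\cos\frac{\mathcal S}{4\mathfrak N}-2\ln\big(1+r^{\mathfrak N-1-2n}\big)+\ln\frac\lambda\kappa+O(\mathfrak N^{-1}). \tag{30}
$$

The entanglement Hamiltonian is therefore proportional to the arcsine function, up to explicit bounded corrections. The coefficient depends on the coupling and equals one at $\lambda=1/\cosh\pi$.

## 4. Conclusions

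We have shown that the BH/WH entanglement suggested in [8] is a property of the ground state of two q-deformed holes. It occurs for every $\mathfrak N\ge2$ and every Hamiltonian (11) satisfying (a) and (b), including those in which the holes interact only through common field modes. Direct number-conserving interactions give equal masses and opposite branches exactly, and a Bell pair when $\mathfrak N$ is even. For the exchange interaction, the entropy covers the range from $\ln2$ to $\ln\mathfrak N$, and Eqs. (21), (22) and (30) give the tunnelling splitting, the entropy and the entanglement spectrum at large $\mathfrak N$.

These are results about the reduced quantum model. The interactions are assumed rather than derived from Einstein's equations, which is why we treated a whole class of them. The identification of the upper branch with a WH is taken from [8], and we have not constructed a wormhole metric. The entanglement entropy is at most $\ln\mathfrak N$ and is distinct from the thermodynamic horizon entropy. Deriving the coupling from a two-sided geometry would fix $\lambda$, and with it both the entanglement and the exchange time.
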